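# Sparsest Posets Without Faithfulness: Exact Consistency with Latent and Selection Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a maximal ancestral graph (MAG) by a search over partial orders. Bernstein, Saeed, Squires and Uhler proved that the sparsest poset identifies the true Markov equivalence class under restricted faithfulness, provided that there is no selection bias. We allow selection bias and replace restricted faithfulness by a necessary and sufficient condition. For every compositional graphoid, and hence every regular Gaussian, *rooted posets* generate exactly the minimal independence maps. The search is therefore consistent if and only if the true class is the unique sparsest Markov representation. Without composition, every search with this guarantee needs exponentially many tests per candidate. For Gaussian MAGs of bounded degree, polynomially many conditions on regression residuals ensure consistency, whereas exponentially many conditional dependences can be required. We also give a transformational characterization of Markov equivalence for general MAGs.

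## 1 INTRODUCTION

Observational data are commonly affected by unmeasured confounders and by the mechanism that selects the sample. The conditional independence (CI) relations among the measured variables are then described by a *maximal ancestral graph* (Richardson and Spirtes, 2002). The standard guarantees for learning such a graph, including those for FCI (Spirtes et al., 2000) and FCI+ (Claassen et al., 2013), assume faithfulness. This assumption excludes many hypersurfaces from the parameter space, and near-violations are common (Uhler et al., 2013).

For directed acyclic graphs (DAGs), Raskutti and Uhler (2018) showed that searching for the sparsest permutation succeeds exactly under the weaker *sparsest Markov representation* (SMR) assumption. Bernstein et al. (2020) extended the search to latent confounders by passing from permutations to posets. Their Sparsest Poset theorem gives only a sufficient condition: faithfulness, for every conditioning set, on the pairs of vertices at distance at most two. They left selection bias open, together with a transformational characterization of Markov equivalence in its presence.

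In this paper, we determine exactly when the sparsest poset is correct, and we do so for all MAGs. Our contributions are the following.

- We extend the poset map to selection bias. Its image is the set of minimal independence maps if and only if the distribution is a compositional graphoid (Theorem 1). For these distributions, the search is consistent if and only if SMR holds (Theorem 2).
- We show that composition cannot be removed by changing the map or the search space, unless a candidate may use exponentially many CI tests (Theorem 3).
- For Gaussian MAGs with $p$ vertices and maximum degree $d$, we derive SMR from $O_d(p^{d+1})$ generic conditions, each on boundedly many variables (Theorem 4). Any list of conditional dependences that does the same must have length $2^{\Omega(p)}$ for some graphs of degree five (Theorem 5).
- We characterize Markov equivalence of general MAGs by two kinds of local move (Theorem 6).

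## 2 PRELIMINARIES AND RELATED WORK

### 2.1 Maximal Ancestral Graphs

Graphs have a vertex set $V$ of size $p$. Each pair of vertices is joined by at most one edge, which is directed, bidirected or undirected. We write $|G|$ for the number of edges, $\operatorname{skel}(G)$ for the skeleton, and $G_A$ for the subgraph induced on $A$. The parents, spouses and undirected neighbors of $v$ are $\operatorname{pa}(v)$, $\operatorname{sp}(v)$ and $\operatorname{ne}(v)$, and all vertices adjacent to $v$ form $\operatorname{adj}(v)$. We set $\operatorname{bd}(v)=\operatorname{pa}(v)\cup\operatorname{ne}(v)$. The set of endpoints of undirected edges is $U(G)$.

A graph is *ancestral* if it has no directed cycle, no bidirected edge between a vertex and one of its ancestors, and no arrowhead at a vertex of $U(G)$. The smallest superset of $A$ that contains $\operatorname{bd}(v)$ whenever it contains $v$ is denoted $\operatorname{ant}(A)$.

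Two vertices are *linked in* $A$ if $G_A$ has a path between them whose inner vertices, if there are any, are all colliders. A path that links $i$ and $j$ in $\operatorname{ant}(\{i,j\})$ is an *inducing path*. An ancestral graph is *maximal*, or a *MAG*, if every non-adjacent pair is $m$-separated by some set. A *DMAG* is a MAG without undirected edges. We use two results of Richardson and Spirtes (2002, Theorems 3.18, 4.2 and 5.1).

**(F1)** Disjoint sets $A$ and $B$ are $m$-separated given $C$ if and only if $C$ separates them in the undirected graph on $W=\operatorname{ant}(A\cup B\cup C)$ whose edges are the pairs linked in $W$.

**(F2)** An ancestral graph $G$ is maximal if and only if no inducing path has non-adjacent endpoints. Adding a bidirected edge for every such pair of endpoints gives a MAG $\overline G$ with the same $m$-separations.

### 2.2 Markov Properties of MAGs

Let $X_V$ have distribution $\mathbb P$. For $i,j\in A$ we abbreviate
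$$\langle i,j\mid A\rangle \iff X_i\perp\!\!\!\perp X_j\mid X_{A\setminus\{i,j\}} .$$
Conditional independence always satisfies symmetry, decomposition, weak union and contraction. We call $\mathbb P$ a *compositional graphoid* if the following also hold for disjoint sets of variables:

- *intersection*: $A\perp\!\!\!\perp B\mid C\cup D$ and $A\perp\!\!\!\perp D\mid C\cup B$ imply $A\perp\!\!\!\perp B\cup D\mid C$;
- *composition*: $A\perp\!\!\!\perp B\mid C$ and $A\perp\!\!\!\perp D\mid C$ imply $A\perp\!\!\!\perp B\cup D\mid C$.

Strictly positive distributions satisfy intersection. Gaussians, which we always take to be centered and regular, satisfy both properties.

The distribution is *Markov* to $G$ if every $m$-separation of $G$ is a CI relation of $\mathbb P$. A MAG with this property is an *independence map* (IMAP). An IMAP is *minimal* if no deletion of a single edge leaves a MAG that is an IMAP. The MAGs with the same $m$-separations as $G$ form its Markov equivalence class $\mathcal M(G)$.

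A path $(i,c_1,\dots,c_l,k,j)$ is *discriminating* if $i$ and $j$ are non-adjacent and each $c_t$ is both a collider on the path and a parent of $j$. We allow $l=0$, so unshielded triples are included. By induction on $t$, a set that $m$-separates $i$ and $j$ contains every $c_t$. It therefore contains $k$ if and only if $k$ is a non-collider on the path. Spirtes and Richardson (1997) proved the following.

**(F3)** Two MAGs are Markov equivalent if and only if they have the same skeleton and, on each path that is discriminating in both, $k$ is a collider in both or in neither.

A *linear model* on an ancestral graph $G$, with $U=U(G)$, is given by
$$X_U\sim\mathcal N(0,\Lambda^{-1}),\qquad X_v=\sum_{w\in\operatorname{pa}(v)}\beta_{vw}X_w+\varepsilon_v\quad(v\notin U).$$
Here $\varepsilon\sim\mathcal N(0,\Omega)$ is independent of $X_U$. The matrices $\Lambda$ and $\Omega$ are positive definite, with off-diagonal entries supported on the undirected and the bidirected edges respectively. From Richardson and Spirtes (2002, Sections 7 and 8) we have:

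**(F4)** Every linear model on $G$ is Markov to $G$. If $G$ is maximal, then every Gaussian that is Markov to $G$ is such a model, and some such model is faithful to $G$.

### 2.3 Causal Structure Discovery by Sparsity

The closest work is that of Bernstein et al. (2020), whose construction we extend. They prove that every member of the true class is generated by a poset when $\mathbb P$ is restricted-faithful to a DMAG. This leaves open which IMAPs are generated by posets when faithfulness fails.

The SMR assumption for ancestral graphs is discussed by Sadeghi and Soo (2022) and Teh et al. (2024). The latter show that it is the weakest correctness condition arising from existing notions of minimality. In their framework, it is the exact condition for any procedure that outputs all sparsest IMAPs. We prove that the poset search is such a procedure.

Encoding undirected edges by ties in a preorder is an idea of Sadeghi (2017). Our Lemma 2 is a variant of the pairwise Markov theorem of Sadeghi and Lauritzen (2014). Kang and Tian (2009) used composition to reduce the number of CI relations that must be tested. The transformational characterization for DMAGs is due to Zhang and Spirtes (2005); see also Tian (2005).

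## 3 SPARSEST ROOTED POSET

We first state the two assumptions that we compare. We then define our map and give the main result.

### 3.1 Sparsest Markov Representations

**Definition 1.** Let $\mathbb P$ be Markov to a MAG $G^*$.

1. $\mathbb P$ satisfies *SMR* for $G^*$ if every IMAP $H$ with $|H|\le|G^*|$ lies in $\mathcal M(G^*)$.
2. $\mathbb P$ is *restricted-faithful* to $G^*$ if $X_i$ and $X_j$ are dependent given $X_S$ whenever $i$ and $j$ are $m$-connected given $S$ and have distance at most two in $\operatorname{skel}(G^*)$.

Part 2 combines the adjacency- and orientation-faithfulness of Bernstein et al. (2020). It implies their third condition, on discriminating paths, because the endpoints of such a path have a common neighbor.

### 3.2 Rooted Posets

A *rooted poset* $\pi=(U,\le)$ consists of a set $U\subseteq V$, its *root*, and a partial order on $V\setminus U$. We put
$$\operatorname{pre}_\pi(v)=U\ \ (v\in U),\qquad \operatorname{pre}_\pi(v)=U\cup\{w:w\le v\}\ \ (v\notin U),$$
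and $\operatorname{pre}_\pi(i,j)=\operatorname{pre}_\pi(i)\cup\operatorname{pre}_\pi(j)$.

We say that $\pi$ *fits* an ancestral graph $H$ if $U\supseteq U(H)$, no edge has an arrowhead in $U$, and $\le$ is the ancestor relation of $H$ on $V\setminus U$. Every ancestral graph $H$ is fitted by a rooted poset with root $U(H)$.

**Definition 2.** The graph $AG(\pi)$ has an edge between $i$ and $j$ if and only if $\langle i,j\mid\operatorname{pre}_\pi(i,j)\rangle$ fails. The mark at $i$ is a tail if $i\in\operatorname{pre}_\pi(j)$, and an arrowhead otherwise.

This graph is ancestral. Let $\pi_0=\pi$, and let $\pi_{t+1}$ be the rooted poset with root $U$ that fits $AG(\pi_t)$. Each order is contained in the previous one, so the sequence stabilizes at some $\hat\pi$. We define
$$G_\pi=\overline{AG(\hat\pi)} .$$
Under intersection, $\hat\pi=\pi_1$ (Lemma 1). In that case $G_\pi$ costs at most $p(p-1)$ CI tests, and for $U=\emptyset$ it is exactly the graph of Bernstein et al. (2020).

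**Example 1.** Let $\mathbb P$ be faithful to an undirected four-cycle. A DMAG with this skeleton has a childless vertex, which is an unshielded collider. So no ordinary poset yields the true class. The root $U=V$ yields the four-cycle itself.

The following theorem, proved in Appendix B, describes the image of the map. It involves no true graph and no faithfulness assumption.

**Theorem 1.** *For any distribution $\mathbb P$, the following are equivalent.*

*(a) $\mathbb P$ is a compositional graphoid.*

*(b) $G_\pi$ is an IMAP of $\mathbb P$ for every rooted poset $\pi$.*

*(c) The graphs $G_\pi$ are exactly the minimal IMAPs of $\mathbb P$.*

*In this case, $G_\pi=H$ whenever $\pi$ fits a minimal IMAP $H$.*

The delicate part is that every minimal IMAP is reached. Without faithfulness, the tests of Definition 2 could discard a directed edge of an IMAP. This would shrink the conditioning sets of other pairs and could create new edges. Lemma 3 shows that an IMAP with such an edge is never minimal. Our main result follows.

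**Theorem 2 (Sparsest Rooted Poset).** *Let $\mathbb P$ be a compositional graphoid. The graphs $G_\tau$ with*
$$\tau\in\arg\min_\pi|G_\pi|$$
*are exactly the sparsest IMAPs of $\mathbb P$. If $\mathbb P$ is Markov to a MAG $G^*$, then they all lie in $\mathcal M(G^*)$ if and only if $\mathbb P$ satisfies SMR for $G^*$. The same holds for ordinary posets when $G^*$ and the competing IMAPs are restricted to DMAGs.*

*Proof.* By Theorem 1, every $G_\pi$ is an IMAP. A sparsest IMAP $H$ is minimal, so it equals $G_\pi$ for the rooted poset with root $U(H)$ that fits it. This proves the first claim. Equivalent MAGs have equally many edges, so SMR says precisely that all sparsest IMAPs lie in $\mathcal M(G^*)$. Finally, an empty root yields a DMAG, and a sparsest DMAG among the IMAPs is minimal and has $U(H)=\emptyset$. ∎

Restricted faithfulness remains sufficient under selection bias, for arbitrary distributions. The proof is in Appendix C.

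**Proposition 1.** *Let $\mathbb P$ be any distribution that is restricted-faithful to a MAG $G^*$. Then SMR holds, and $G_\tau\in\mathcal M(G^*)$ for every minimizer $\tau$.*

Theorem 5(b) below shows that SMR is strictly weaker than restricted faithfulness, even for Gaussians.

### 3.3 The Role of Composition

It is natural to ask whether another map would give Theorem 2 for all distributions, or at least for all positive ones. No efficient map does.

A *search scheme* is a finite family of deterministic procedures, indexed by posets or by anything else. Each procedure adaptively asks queries of the form "is $X_A\perp\!\!\!\perp X_B\mid X_C$?", for disjoint sets with $A,B\neq\emptyset$, and outputs a MAG. The scheme returns the outputs with the fewest edges.

**Theorem 3.** *Let $p=2m+2$ with $m\ge3$. Suppose that a search scheme returns only members of $\mathcal M(G^*)$ whenever $\mathbb P$ is a strictly positive binary distribution that satisfies SMR for a DMAG $G^*$. Then, on some input, one of its procedures asks at least $2^{m-1}$ queries.*

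The proof is in Appendix D. The bound is optimal up to the constant in the exponent, since there are at most $4^p$ distinct queries.

## 4 HOW MUCH FAITHFULNESS IS NEEDED

Restricted faithfulness lists exponentially many conditions for every edge. Theorem 2 allows us to replace it by any assumption that implies SMR. For Gaussians we give one that is much shorter.

For $Q,R\subseteq V\setminus\{i,j\}$, let
$$r(i\mid Q)=X_i-\mathbb E[X_i\mid X_Q],\qquad \rho(i,j\mid Q,R)=\operatorname{Corr}\big(r(i\mid Q),\,r(j\mid R)\big).$$
This is the classical *bipartial correlation* (see Timm and Carlson, 1976). It is a partial correlation when $Q=R$.

**Definition 3.** A Gaussian that is Markov to a MAG $G^*$ is *residual-faithful* to $G^*$ if $\rho(i,j\mid Q,R)\ne0$ in both of the following cases.

1. The vertices $i$ and $j$ are adjacent, and
$$|Q\setminus\operatorname{adj}(i)|+|R\setminus\operatorname{adj}(j)|\le\max(\deg i,\deg j).$$
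2. There is a discriminating path $(i,c_1,\dots,c_l,k,j)$ with $Q\subseteq\operatorname{adj}(i)$ and $\{c_1,\dots,c_l\}\subseteq R\subseteq\operatorname{adj}(j)$. Moreover, either $k$ is a collider and $k\in R$, or $k$ is a non-collider and $k\notin Q\cup R$.

If the maximum degree is $d$, these are $O_d(p^{d+1})$ conditions, each on at most $3d+2$ variables.

**Theorem 4.** *Almost every linear model on a MAG $G^*$ is residual-faithful to it. Residual faithfulness implies SMR, and hence $G_\tau\in\mathcal M(G^*)$ for every minimizer $\tau$.*

Under residual faithfulness an IMAP may omit true edges, so the usual argument by containment of skeletons is not available. The proof in Appendix E shows instead that such an IMAP adds more edges than it omits.

The next theorem, proved in Appendix F, shows that residuals are essential. Neither restricted faithfulness nor full faithfulness can be cut down to a short list.

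**Theorem 5.** *For every $m\ge1$ there is a DMAG $G^*$ with $42m$ vertices and maximum degree five that has the following properties.*

*(a) Let $\mathcal F$ be any list of fewer than $2^{m-1}$ triples $(A,B,C)$ such that $A$ and $B$ are $m$-connected given $C$. There is a Gaussian, Markov to $G^*$, that exhibits every dependence in $\mathcal F$ and has a DMAG with fewer edges than $G^*$ as an IMAP.*

*(b) For large $m$, some Gaussian is residual-faithful to $G^*$, although two adjacent variables are conditionally independent.*

## 5 MOVES BETWEEN SPARSEST GRAPHS

Under SMR, the optimal graphs of Theorem 2 form one Markov equivalence class. For DMAGs, such a class is connected by changes of single edge marks. This fails for general MAGs, since changing any one mark of an undirected triangle gives a graph that is not ancestral. One further move suffices. It is the elimination step that turns a chordal graph into an equivalent DAG (see Andersson et al., 1997).

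**Definition 4.** A *move* on a MAG $G$ is one of the following operations.

1. A *legitimate mark change* (Zhang and Spirtes, 2005) replaces $i\to j$ by $i\leftrightarrow j$. It requires that there is no other directed path from $i$ to $j$, that $\operatorname{pa}(i)\subseteq\operatorname{pa}(j)$ and $\operatorname{sp}(i)\subseteq\operatorname{pa}(j)\cup\operatorname{sp}(j)$, and that no discriminating path with $l\ge1$ ends in $(i,j)$. We also require $i\notin U(G)$.
2. A *simplicial orientation* takes a vertex $v\in U(G)$ whose undirected neighbors are pairwise adjacent, and directs all undirected edges at $v$ into $v$.

**Theorem 6.** *A move turns a MAG into a Markov equivalent MAG. Conversely, any two Markov equivalent MAGs are joined by a sequence of MAGs in which consecutive graphs differ by a move or its inverse.*

The proof is in Appendix G.

## 6 DISCUSSION

We have found the exact consistency condition for the sparsest poset over compositional graphoids, and extended the method to selection bias. The condition is the same as for permutations and DAGs. Latent variables nevertheless make a difference: composition is indispensable for an efficient map, and short sufficient conditions must use more than conditional independence.

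Our results concern exact minimizers and the population distribution. We make no claim about greedy search or finite samples. We also do not know whether the exponent $d+1$ in the count of conditions in Definition 3 can be lowered.

# APPENDIX

## A Graph Theory

**(A1)** *An inducing path with an inner vertex consists of bidirected edges.*

Only the first and last edges are in question. Suppose that the path from $i$ to $j$ starts with $i\to c$. Then $c$ is an ancestor of $j$, hence so is $i$, and hence so is every inner vertex. But the last inner vertex has an arrowhead on its edge to $j$, which is impossible in an ancestral graph.

Now let $\pi=(U,\le)$ fit an ancestral graph $H$. A set $A\supseteq U$ is *closed* if it contains $\operatorname{pre}(v)$ for each $v\in A$. A *top* of $A$ is a maximal element of $A\setminus U$. Removing a top leaves a closed set. If $A'\subsetneq A$ are closed, then $A$ has a top outside $A'$. We write $A-v$ for $A\setminus\{v\}$.

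**(A2)** *An edge of $H$ between $i$ and $j$ has a tail at $i$ if and only if $i\in\operatorname{pre}(j)$.*

This is immediate from the definitions. In particular, $\operatorname{ant}(A)=A$ for closed $A$, and every edge of $H_A$ at a top has an arrowhead there.

**(A3)** *If $i$ and $j$ are not linked in a closed set $A$ that contains them, then $A\setminus\{i,j\}$ $m$-separates them. They are adjacent in $\overline H$ if and only if they are linked in $\operatorname{pre}(i,j)$. Moreover, $\pi$ fits $\overline H$.*

The first claim follows from (F1). The second follows from (F2), because no collider lies in $U$. The third follows from (F2) and (A1).

**(A4)** *Let $v$ be a top of $A$, and let $i,j\in A-v$ be not linked in $A$. Then $v$ is not linked in $A$ to both $i$ and $j$.*

Otherwise, take linking paths from $i$ to $v$ and from $j$ to $v$. Let $w$ be the first vertex of the first path that lies on the second, and join the two initial segments at $w$. Either $w\in\{i,j\}$, or both segments have an arrowhead at $w$. In each case the resulting path links $i$ and $j$.

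## B Proof of Theorem 1

We first check that our map extends that of Bernstein et al. (2020).

**Lemma 1.** *If $\mathbb P$ satisfies intersection, then $\hat\pi=\pi_1$.*

*Proof.* Fix $j\notin U$, and let $N$ be its set of parents in $AG(\pi)$. Put $A=\operatorname{pre}_{\pi_1}(j)$ and $B=\operatorname{pre}_\pi(j)$, so that $N\subseteq A\subseteq B$. By intersection, $X_j$ is independent of the other variables in $B$ given $X_N$. Hence $X_j\perp\!\!\!\perp X_{B\setminus A}\mid X_{A-j}$.

If $\langle i,j\mid A\rangle$ held for some $i\in N$, then contraction and weak union would give $\langle i,j\mid B\rangle$, contrary to $i\in N$. So every directed edge of $AG(\pi)$ lies in $AG(\pi_1)$, and $\pi_2=\pi_1$. ∎

**Lemma 2.** *Let $\mathbb P$ be a compositional graphoid, and let $\pi$ fit an ancestral graph $H$. Suppose that $\langle i,j\mid\operatorname{pre}(i,j)\rangle$ holds whenever $i$ and $j$ are not linked in $\operatorname{pre}(i,j)$. Then $\mathbb P$ is Markov to $H$.*

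*Proof.* We show that $\langle i,j\mid A\rangle$ holds whenever $A$ is closed and $i,j\in A$ are not linked in $A$. We induct on $|A|$, and for fixed $A$ on the number of vertices among $i,j$ that are not tops.

If $A=\operatorname{pre}(i,j)$, this is the hypothesis. Otherwise, choose a top $v\notin\operatorname{pre}(i,j)$. By (A4) and symmetry, we may assume that $v$ is not linked to $j$ in $A$. By induction, $\langle i,j\mid A-v\rangle$ holds.

- If $i$ is a top, then induction gives $\langle v,j\mid A-i\rangle$, and we apply composition.
- If $i$ is not a top, then the pair $v,j$ has fewer non-tops than $i,j$. Induction gives $\langle v,j\mid A\rangle$, and we apply contraction.

In both cases $X_j\perp\!\!\!\perp X_{\{i,v\}}\mid X_{A\setminus\{i,j,v\}}$, and weak union gives $\langle i,j\mid A\rangle$.

Thus $X_A$ satisfies the pairwise Markov property for the undirected graph of pairs linked in $A$. By intersection it satisfies the global one (Lauritzen, 1996, Theorem 3.7).

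Given an $m$-separation of $H$, take $W$ as in (F1) and let $A=W\cup U$. This set is closed, and no edge joins $U\setminus W$ to $W$. The separation in (F1) therefore persists in the graph of pairs linked in $A$, and so it holds in $\mathbb P$. ∎

**Lemma 3.** *Let $\mathbb P$ be a compositional graphoid, and let $\pi$ fit an IMAP $H$. Suppose that $k$ and $j$ are adjacent, that $k\in\operatorname{pre}_\pi(j)$, and that $\langle k,j\mid\operatorname{pre}_\pi(j)\rangle$ holds. Then deleting the edge between $k$ and $j$ gives a MAG $H'$ that is again an IMAP.*

*Proof.* By (A2), no spouse of $j$ lies in $\operatorname{pre}_\pi(j)$. So by (A1), $H'$ has no inducing path between $k$ and $j$. Every inducing path of $H'$ is also one of $H$. Hence $H'$ is maximal. By (A3) and the hypothesis,
$$\langle a,b\mid\operatorname{pre}_\pi(a,b)\rangle\quad\text{for all $a,b$ that are non-adjacent in }H'.\tag{1}$$

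Let $\pi'$ fit $H'$ and have the same root as $\pi$. Every $\pi$-closed set is $\pi'$-closed. From now on, "linked" refers to $H'$. We prove by induction on $|B|$ that $X_B$ is Markov to $H'_B$ for every $\pi$-closed set $B$.

By Lemma 2, it suffices to prove $\langle a,b\mid A\rangle$ for non-adjacent $a,b\in B$, where $A=\operatorname{pre}_{\pi'}(a,b)$. If $\operatorname{pre}_\pi(a,b)\ne B$, this follows from the induction hypothesis and (A3). So assume that $\operatorname{pre}_\pi(a,b)=B$.

*Case 1: $a\in\operatorname{pre}_\pi(b)$, or symmetrically.* Then $B=\operatorname{pre}_\pi(b)$. By (1), $\langle w,b\mid B\rangle$ holds for every $w\in B-b$ that is not adjacent to $b$ in $H'$. The remaining vertices of $B-b$ form $\operatorname{bd}_{H'}(b)$, which is contained in $A$. By intersection, $X_b$ is independent of all such $X_w$ jointly, given $X_{\operatorname{bd}_{H'}(b)}$. Decomposition and weak union give $\langle a,b\mid A\rangle$.

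*Case 2: $a$ and $b$ lie outside the root and are incomparable in $\pi$.* Then both are $\pi$-tops of $B$, and $\{a,b\}\ne\{k,j\}$. They are therefore non-adjacent in the maximal graph $H$, and so they are not linked in $B$.

We pass from $B$ to $A$ by removing one $\pi'$-top at a time. By (1), $\langle a,b\mid B\rangle$ holds. Suppose that $\langle a,b\mid C\rangle$ holds for a $\pi'$-closed set $C$ with $A\subsetneq C\subseteq B$, and let $v\notin A$ be a $\pi'$-top of $C$. By (A4) and symmetry, we may assume that $v$ is not linked to $b$ in $C$.

The set $C-a$ is $\pi'$-closed, and it lies in the smaller $\pi$-closed set $B-a$. The induction hypothesis and (A3) give $\langle v,b\mid C-a\rangle$. Contraction with $\langle a,b\mid C\rangle$ yields
$$X_b\perp\!\!\!\perp X_{\{a,v\}}\mid X_{C\setminus\{a,b,v\}} .$$
Hence $\langle a,b\mid C-v\rangle$ holds. Repeating this step gives $\langle a,b\mid A\rangle$. ∎

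*Proof of Theorem 1.* **(a) implies (c).** The rooted poset $\hat\pi$ fits $AG(\hat\pi)$, and Definition 2 supplies the hypothesis of Lemma 2. So $G_\pi$ is an IMAP by (F2).

Suppose that deleting the edge between $i$ and $j$ from $G_\pi$ leaves a MAG $H$ that is an IMAP. This deletion does not change the set of ancestors of $\{i,j\}$. Apply (A3) to $H$ with the same root. It shows that $i$ and $j$ are not linked in $\operatorname{pre}_{\hat\pi}(i,j)$ in $H$, and that $\langle i,j\mid\operatorname{pre}_{\hat\pi}(i,j)\rangle$ holds. The edge is therefore absent from $AG(\hat\pi)$, so $AG(\hat\pi)\subseteq H$. But the edge belongs to the closure $G_\pi$, so $i$ and $j$ are linked in $\operatorname{pre}_{\hat\pi}(i,j)$ in $AG(\hat\pi)$, and hence in $H$. This contradiction shows that $G_\pi$ is minimal.

Conversely, let $\pi$ fit a minimal IMAP $H$. By (A2) and (A3), $AG(\pi)\subseteq H$. By Lemma 3 and minimality, $AG(\pi)$ contains every directed and every undirected edge of $H$. Hence $\hat\pi=\pi$, and (A3) gives $G_\pi\subseteq H$.

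Suppose that $G_\pi\ne H$. Among the edges of $H$ outside $G_\pi$, all of which are bidirected, choose $a\leftrightarrow b$ with $|\operatorname{pre}(a,b)|$ smallest. Both $a$ and $b$ are tops of $\operatorname{pre}(a,b)$, so every other pair $c,e$ in this set has $\operatorname{pre}(c,e)\subsetneq\operatorname{pre}(a,b)$. Deleting $a\leftrightarrow b$ from $H$ therefore gives a graph that agrees with $G_\pi$ on $\operatorname{pre}(a,b)$. In it, $a$ and $b$ are not linked in that set, so the graph is maximal. It contains $G_\pi$, so it is an IMAP. This contradicts minimality, and thus $G_\pi=H$.

**(c) implies (b)** trivially.

**(b) implies (a).** Assume the two premises of intersection, and take the root $A\cup B\cup C\cup D$. By weak union, $G_\pi$ has no edge between $A$ and $B\cup D$. By (F1), $C$ $m$-separates these sets, and (b) gives the conclusion of intersection.

Next assume the two premises of composition. Take the root $C$, and make all other vertices incomparable. Then $G_\pi=AG(\pi)$, and by decomposition it has no edge between $A$ and $B\cup D$. Since no collider lies in $C$, no vertex of $A$ is linked to one of $B\cup D$ in $A\cup B\cup C\cup D$. Again (F1) and (b) give the conclusion. ∎

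## C Proof of Proposition 1

The argument adapts that of Bernstein et al. (2020). Let $H$ be a MAG, fitted by $\sigma$, such that $\langle i,j\mid\operatorname{pre}_\sigma(i,j)\rangle$ holds for all non-adjacent $i,j$. Every IMAP has this property, and so does every $G_\pi$, with $\sigma=\hat\pi$.

Faithfulness on adjacent pairs gives $\operatorname{skel}(G^*)\subseteq\operatorname{skel}(H)$. If $|H|\le|G^*|$, the skeletons are therefore equal. Consider a path $(i,\dots,k,j)$ that is discriminating in both graphs, and let $S=\operatorname{pre}_\sigma(i,j)\setminus\{i,j\}$. This set $m$-separates $i$ and $j$ in $H$ by (A3). It does so in $G^*$ by faithfulness at distance two. In each graph, $k$ is thus a collider on the path exactly when $k\notin S$. By (F3), $H\in\mathcal M(G^*)$.

This proves SMR. If $\pi$ fits $G^*$, then $AG(\pi)=G^*$, and so $G_\pi=G^*$. Every minimizer $\tau$ therefore has $|G_\tau|\le|G^*|$, and the same argument applies to $H=G_\tau$. ∎

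## D Proof of Theorem 3

Let $G$ consist of the $m$ paths $s\leftrightarrow a_t\leftrightarrow b_t\leftrightarrow u$ for $t\in[m]$, and let $G'$ be $G$ together with $s\leftrightarrow u$. For $J\subseteq[m]$, put
$$T_J=\{s,u\}\cup\{a_t:t\in J\}\cup\{b_t:t\notin J\}.$$
The set $T_J$ is disconnected in $G$, while each of its proper supersets is connected.

**Two distributions.** Following the connected-set parametrization of Drton and Richardson (2008), we specify distributions on $\{\pm1\}^V$ by their moments $\mu_T$:
$$\mathbb P(x)=2^{-p}\sum_{T\subseteq V}\mu_T\prod_{v\in T}x_v .$$
We take $\mu_\emptyset=1$, and every other $\mu_T$ is a positive integer power of a small $\epsilon>0$. The distribution is then strictly positive.

If $T\subseteq W$ and $\mu_T=\epsilon$, the logarithm of the marginal mass function of $X_W$ has Fourier coefficient $\epsilon+O(\epsilon^2)$ at $T$. Under $\langle i,j\mid W\rangle$, all coefficients at sets containing both $i$ and $j$ vanish. Hence, for small $\epsilon$,
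$$\langle i,j\mid W\rangle\text{ fails whenever } i,j\in T\subseteq W\text{ and }\mu_T=\epsilon.\tag{2}$$

Define $\mathbb P_0$ by $\mu_T=\epsilon^{c(T)}$, where $c(T)$ is the number of components of $G_T$. If no edge joins $A$ to $B$, then the moments factor, and $X_A\perp\!\!\!\perp X_B$. In a bidirected graph, these statements imply all $m$-separations by (F1) and weak union. So $\mathbb P_0$ is Markov to $G$. By (2) it is faithful to $G$, and by Proposition 1 it satisfies SMR.

Some procedure of the scheme therefore outputs a graph with $3m$ edges on $\mathbb P_0$. Suppose that it asks fewer than $2^{m-1}$ queries. Call $J$ *unseen* if no query has $A\cup B\cup C=T_J$. For every $t$, some unseen $J$ contains $t$ and some unseen $J$ omits $t$. Define $\mathbb P_1$ by changing $\mu_{T_J}$ to $\epsilon$ for every unseen $J$.

Consider a query, and let $W=A\cup B\cup C$. If $W$ contains no $T_J$ with $J$ unseen, then the two distributions have the same marginal on $W$. Otherwise $W$ contains such a set properly and is connected, so the answer is "no" for both distributions by (2). The procedure thus has the same output on $\mathbb P_1$, and the scheme returns graphs with at most $3m$ edges. Since $|G'|=3m+1$, it remains to show that $\mathbb P_1$ satisfies SMR for $G'$.

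**SMR for $\mathbb P_1$.** A set that is disconnected in $G'$ omits $s$ or $u$, so its marginal is the same as under $\mathbb P_0$. Hence $\mathbb P_1$ is Markov to $G'$.

Let $H$ be an IMAP of $\mathbb P_1$ with at most $3m+1$ edges. By (2), every $m$-separation of two vertices in $H$ also holds in $G$. So $\operatorname{skel}(H)$ consists of $\operatorname{skel}(G)$ and at most one further edge $e$. Moreover, every triple of $G$ that remains unshielded in $H$ is a collider in $H$. As $m\ge3$, all arrowheads of $G$ persist in $H$, with two possible exceptions: those at $a_t$ if $e$ joins $s$ and $b_t$, and those at $b_t$ if $e$ joins $u$ and $a_t$. In particular, $H$ has no undirected edges.

Suppose that $e$ is not $s\leftrightarrow u$. We find an unseen $J$ and a set $W=\operatorname{ant}_H(W)\supseteq T_J$ in which two vertices of $T_J$ are not linked. By (F1), this contradicts (2). Up to symmetry there are three cases.

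- *The edge $e$ is absent, or it joins inner vertices of two different paths.* If $e$ exists, let $y$ be an end at which it has an arrowhead, and choose $J$ with $y\notin T_J$. Only $y$ can have a parent. So we may take $W=T_J$, in which $s$ and $u$ are disconnected.
- *The edge $e$ joins $s$ and $b_1$.* The set $A=\operatorname{ant}_H(\{s,u\})$ lies in $\{s,u,a_1,b_1\}$, and by maximality $s$ and $u$ are not linked in it. If $A=\{s,u\}$, add $a_1$ to $A$. This vertex has no parent and is not adjacent to $u$. Choose $J$ with $T_J\cap\{a_1,b_1\}\subseteq A$, and let $W=A\cup T_J$. The vertices of $W\setminus A$ have no parents and have degree one in $H_W$. So $s$ and $u$ are not linked in $W$.
- *The edge $e$ is $s\to u$.* Choose $J\ni1$ and $W=T_J$. Then $a_1$ and $u$ are not linked in $W$.

Thus $H=G'$. ∎

## E Proof of Theorem 4

The following lemma is a direct consequence of the parametrization of Richardson and Spirtes (2002).

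**Lemma 4.** *Let $H$ be an IMAP of a Gaussian, and let $i,j$ be non-adjacent in $H$. Then $\rho(i,j\mid\operatorname{bd}_H(i),\operatorname{bd}_H(j))=0$. If $i\in U(H)$, then also $\rho(i,j\mid\emptyset,\operatorname{bd}_H(j))=0$.*

*Proof.* Use (F4), and let $U=U(H)$. A vertex $v\notin U$ has no spouse among its ancestors, so $r(v\mid\operatorname{bd}(v))=\varepsilon_v$. This residual is uncorrelated with $X_U$, and with $\varepsilon_w$ for $w$ not adjacent to $v$.

For $v\in U$ we have $r(v\mid\operatorname{bd}(v))=(\Lambda X_U)_v/\Lambda_{vv}$. This residual is uncorrelated with $X_w$ for $w\in U-v$. Its covariance with $r(w\mid\operatorname{bd}(w))$ is a multiple of $\Lambda_{vw}$. ∎

*Proof of Theorem 4.* **Genericity.** Each residual covariance is a rational function of the parameters. It therefore suffices to find, for each condition of Definition 3, one model that satisfies it.

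Keep only the edge or the path that appears in the condition, and delete all other edges. The result is a MAG, so some Gaussian is faithful to it, and this Gaussian is Markov to $G^*$. Variables off the path do not affect the regressions. Let $Z$ be the set of colliders on the path. The set $R$ meets the path exactly in $Z$, and $Q$ meets it in a subset of $Z$. The residual covariance thus equals $\operatorname{Cov}(X_i,X_j\mid X_Z)$. This is nonzero, because the path is $m$-connecting given $Z$.

**Skeleton.** Assume residual faithfulness, and let $H$ be an IMAP with $|H|\le|G^*|$. Call a pair *lost* if it is adjacent only in $G^*$, and *extra* if it is adjacent only in $H$. Degrees refer to $G^*$. Put
$$x_v=|\operatorname{bd}_H(v)\setminus\operatorname{adj}_{G^*}(v)|,\qquad w_v=\begin{cases}x_v/2,&v\in U(H),\\ x_v,&v\notin U(H).\end{cases}$$
An extra directed edge is counted once, at its head. An extra undirected edge is counted with weight $1/2$ at each end. So $\sum_vw_v$ is at most the number of extra pairs.

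Let $\{i,j\}$ be lost, and let $D=\max(\deg i,\deg j)$. Compare Lemma 4 with condition 1 of Definition 3.

- If neither vertex lies in $U(H)$, then $x_i+x_j>D$.
- If exactly one does, say $i$, then $x_j>D$.
- If both do, then $x_i>D$ and $x_j>D$.

In every case $w_i+w_j>D$, and so $w_i/\deg i+w_j/\deg j>1$. If any pair is lost, summing over the lost pairs gives
$$\#\text{lost}<\sum_{\{i,j\}\text{ lost}}\Big(\frac{w_i}{\deg i}+\frac{w_j}{\deg j}\Big)\le\sum_vw_v\le\#\text{extra}.$$
This contradicts $|H|\le|G^*|$. Hence no pair is lost, and the skeletons agree.

**Marks.** Let $(i,c_1,\dots,c_l,k,j)$ be discriminating in both graphs. Put $Q=\operatorname{bd}_H(i)$ and $R=\operatorname{bd}_H(j)$. Then $R$ contains every $c_t$, and $\rho(i,j\mid Q,R)=0$ by Lemma 4.

Suppose that $k$ is a collider on the path in $H$. Then $k$ lies outside the separating set $\operatorname{ant}_H(\{i,j\})\setminus\{i,j\}$, which contains $Q\cup R$. By condition 2, $k$ cannot be a non-collider in $G^*$.

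Suppose that $k$ is a non-collider in $H$. If $l=0$, we may assume that $k\in R$, after reversing the path if necessary. If $l\ge1$, then $k\to j$ or $k\to c_l\to j$, and in either case $k\in R$ because $H$ is ancestral. By condition 2, $k$ cannot be a collider in $G^*$.

Now (F3) gives $H\in\mathcal M(G^*)$, which is SMR. The last claim follows from Theorem 2. ∎

## F Proof of Theorem 5

**The true graph.** Let $M=4m$ and $s'=2M+1-s$. The vertices are $w_t,z_t$ for $t\in[m]$, together with $v_s,x_s,y_s$ for $s\in[2M]$, and $c_1,\dots,c_{4M}$. There are $42m$ of them. Write $h=v_M$ and $h'=v_{M+1}$. Let $G_0$ have the edges
$$z_1\to\dots\to z_m,\qquad w_t\to z_t,\qquad z_m\to h,\qquad z_m\to h',$$
$$v_1\leftrightarrow\dots\leftrightarrow v_{2M},\qquad v_s\leftrightarrow x_s\leftrightarrow y_s,\qquad x_s\to y_{s'},$$
$$c_1\to\dots\to c_{4M},\qquad v_s\to c_s,\qquad c_{2M+s}\to y_s.$$

This graph is ancestral. By (A1), an inducing path with an inner vertex uses only vertices of the types $v,x,y$. Among these, only the $y_s$ have proper ancestors of these types. So one endpoint is some $y_s$. The next vertex is $x_s$, whose only proper descendant is $y_{s'}$, so the other endpoint is $y_{s'}$. Conversely, the bidirected path from $y_s$ to $y_{s'}$ is inducing, and it uses the edge $h\leftrightarrow h'$.

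Thus $G^*=\overline{G_0}$ arises by adding the $M$ edges $y_s\leftrightarrow y_{s'}$. Its maximum degree is five.

**Sparser competitors.** For $J\subseteq[m]$, obtain $H_J$ from $G_0$ as follows. Delete $h\leftrightarrow h'$, $z_m\to h$ and $z_m\to h'$. Then, for each $g\in\{h,h'\}$, add
$$w_t\to g\ \ (t\in J),\qquad w_t\leftrightarrow g\ \ (t\notin J),\qquad z_t\leftrightarrow g\ \ (t\in[m]).$$
The graph $H_J$ is ancestral, and $|H_J|=|G_0|-3+4m<|G^*|$.

To see that $H_J$ is maximal, note that all proper descendants of the new spouses of $h$ and $h'$ are of type $z$. Suppose that an inducing path has an inner vertex of type $v$, $x$ or $y$. As above, it joins some $y_s$ to $y_{s'}$. It must pass between $h$ and $h'$ through a new spouse, which is an ancestor of neither endpoint. This is impossible. Any other inducing path with an inner vertex would consist of $h$, a new spouse and $h'$, which is impossible for the same reason.

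**A line of distributions.** Consider linear models on $G_0$, and let $\theta=\Omega_{hh'}$. Fix all other parameters at algebraically independent values, with $\Omega$ near the identity when $\theta=0$, and with $\alpha=\beta_{hz_m}$ and $\alpha'=\beta_{h'z_m}$ small. Put
$$\eta_J=r\big(z_m\mid\{w_t:t\in J\}\big),\qquad \theta_J=-\alpha\alpha'\operatorname{Var}(\eta_J).$$
For small $\alpha$ and $\alpha'$, the matrix $\Omega$ is positive definite at every $\theta_J$. If $\gamma_t$ is the total effect of $w_t$ on $z_m$, then
$$\operatorname{Var}(\eta_J)=\operatorname{Var}(X_{z_m})-\sum_{t\in J}\gamma_t^2\,\Omega_{w_tw_t}.$$
So the $2^m$ values $\theta_J$ are distinct.

Regressing $X_h$ and $X_{h'}$ on $(X_{w_t})_{t\in J}$ leaves the errors $\varepsilon_h+\alpha\eta_J$ and $\varepsilon_{h'}+\alpha'\eta_J$. Their covariance is $\theta-\theta_J$. Moreover, $\eta_J$ is a linear combination of the errors of the $z_t$ and of the $w_t$ with $t\notin J$. At $\theta=\theta_J$, the distribution is therefore a linear model on $H_J$. By (F2) and (F4), both $G^*$ and $H_J$ are IMAPs of it.

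**Part (a).** For each triple in $\mathcal F$, choose $a\in A$ and $b\in B$ that are $m$-connected given $C$. The variables $X_a$ and $X_b$ are dependent given $X_C$ exactly when the minor of the covariance matrix with rows $C\cup\{a\}$ and columns $C\cup\{b\}$ is nonzero.

This minor is an integer polynomial in the parameters of $G_0$. It is not the zero polynomial. Indeed, replace each bidirected edge of $G_0$ by a hidden common parent, and take a faithful linear model on the resulting DAG. Its marginal is a linear model on $G_0$ in which the dependence holds.

By algebraic independence, the minor remains a nonzero polynomial in $\theta$. It has degree at most two, since $\theta$ enters the covariance matrix linearly through a matrix of rank two. Each triple thus excludes at most two of the values $\theta_J$. As $2|\mathcal F|<2^m$, some $\theta_J$ is not excluded, and it gives the required distribution.

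**Part (b).** Repeat the choice of parameters on $G^*$, giving the $M$ additional edges small, algebraically independent weights as well. By the first part of Theorem 4, each of the $O(m^6)$ conditions of Definition 3 requires that a nonzero polynomial in $\theta$ of bounded degree does not vanish. Hence all but $O(m^6)$ of the $2^m$ values $\theta_J$ give residual-faithful distributions. At each $\theta_J$, the adjacent variables $X_h$ and $X_{h'}$ are independent given $(X_{w_t})_{t\in J}$. ∎

## G Proof of Theorem 6

We use the following results of Zhang and Spirtes (2005). Replacing $i\to j$ by $i\leftrightarrow j$ in a DMAG gives an equivalent DMAG exactly when the change is legitimate. Any two equivalent DMAGs are joined, within their class, by such changes and their inverses.

For an ancestral graph $G$, let $G^-$ be obtained by deleting the undirected edges. By (A1), $G$ is maximal if and only if $G^-$ is. The two graphs also have the same discriminating paths with $l\ge1$.

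Let $G$ and $H$ be MAGs with the same skeleton and the same undirected edges. A triple that uses an undirected edge is a non-collider in both. A triple that becomes unshielded only after the deletion has both ends in $U(G)$, so it is a collider in both. By (F3),
$$H\in\mathcal M(G)\iff H^-\in\mathcal M(G^-).\tag{3}$$

**Moves preserve the class.** A legitimate mark change of $G$ is one of $G^-$, and it creates no arrowhead in $U(G)$. By (3), it yields an equivalent MAG.

A simplicial orientation at $v$ keeps the graph ancestral, and by (A1) it keeps it maximal. Its only new colliders are $a\to v\leftarrow b$, where $a$ and $b$ are adjacent and carry no arrowheads. Such a triple does not end a discriminating path, so (F3) applies.

**Equivalent MAGs are connected.** Let $H\in\mathcal M(G)$. Apply simplicial orientations to both graphs for as long as possible. Each vertex of $U(G)$ now has two non-adjacent neighbors in $U(G)$, and the same holds for $H$.

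If $U(G)\not\subseteq U(H)$, choose $v\in U(G)\setminus U(H)$ with no proper $H$-descendant in $U(G)$. In $H$, the edges to its two non-adjacent neighbors in $U(G)$ have arrowheads at $v$. This is an unshielded collider that $G$ lacks, which is impossible. By symmetry, $U(G)=U(H)=:U$. So the undirected edges agree, and $G^-$ and $H^-$ are equivalent by (3).

In both $G^-$ and $H^-$, give every $u\in U$ two new parents of degree one. This adds no discriminating path with $l\ge1$, and each new unshielded triple has the same type in both graphs. The resulting DMAGs are therefore equivalent, and they are joined by a sequence of legitimate mark changes and their inverses.

In every graph of this sequence, each $u\in U$ is an unshielded collider between its two new neighbors. It is also an unshielded non-collider between a new neighbor and any old one. So all old edges at $u$ keep their tails at $u$.

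Now delete the new vertices from every graph of the sequence, and restore the undirected edges. The results are ancestral, and they are maximal by (A1). Each step either disappears or changes an edge between two vertices of $V\setminus U$. In the second case, the parents, spouses, directed paths and discriminating paths in Definition 4 are unaffected. The step is thus a legitimate mark change or the inverse of one. This joins $G$ to $H$. ∎
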